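\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\ACFA}{\mathrm{ACFA}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\Tor}{\mathfrak{T}}
\newcommand{\alg}{\mathrm{alg}}
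\newcommand{\aff}{\mathrm{aff}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\diag}{diag}

\title{A characterisation of higher amalgamation in $\mathrm{ACFA}^{+}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C60, Secondary 03C66, 12H10, 03C45}
\keywords{model theory, difference fields, higher amalgamation, additive character, difference Galois groups}

\begin{document}

\begin{abstract}
We determine, for every $n$, the algebraically closed difference fields over which $n$-amalgamation holds in $\ACFA^{+}$, the model companion of difference fields of characteristic $0$ with an additive character on the fixed field. Over any such base, 4-amalgamation implies $n$-amalgamation for all $n$, and it holds exactly when the Galois groups of difference equations on algebraic groups over the base are tori. This amounts to one explicit condition on linear difference systems and one on abelian varieties. We also show that, once the $\sigma$-Artin--Schreier imaginaries are included, $n$-amalgamation holds for all $n$ over every base.
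\end{abstract}

\maketitle

\section{Introduction}

The theory $\ACFA^{+}$ describes, in characteristic $0$, the limit of the fields $\bar{\mathbb{F}}_{q}$ equipped with the Frobenius and a non-trivial additive character of $\mathbb{F}_{q}$. Its study was proposed by Hrushovski \cite{HruAx} and carried out by Ludwig \cite{Lud1,Lud2}. In the reduct $\ACFA$, independent systems of types can be amalgamated in every dimension over every algebraically closed set \cite{CH}; see \cite{HruGroupoids,Schilling} for general results of this kind in classical logic. In the presence of the character, amalgamation depends on the base. The purpose of this article is to describe that dependence completely.

\subsection*{Set-up and previous results}
Let $E=\acl_{\sigma}(E)$ be a subset of a model of $\ACFA^{+}$. By \cite[Theorem 4.18]{Lud1}, 3-amalgamation holds over $E$ if and only if $E$ is \emph{$\sigma$-AS-closed}, meaning that $\sigma-1$ is surjective on $E$. For larger $n$, the two main results of \cite{Lud2} bound the answer from either side. Being a model of $\ACFA$ is sufficient for $n$-amalgamation for all $n$ \cite[Theorem 4.10]{Lud2}, and being $\sigma$-AS-closed is not sufficient for 4-amalgamation \cite[Theorem 5.3]{Lud2}.

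In between, Ludwig introduces a sequence of conditions, called $n$-$\sigma$-AS-closedness, of which the $(n-2)$nd is equivalent to $n$-amalgamation (\cite[Proposition 4.9]{Lud2} and \cite[Chapter 4.3]{LudThesis}). These conditions quantify over all independent systems of extensions of $E$. They do not tell which equations have to be solvable in $E$, nor whether the sequence is strictly increasing in strength.

\subsection*{Presentation of results}
Our first theorem answers both questions. To an equation $\sigma^{m}(x)=gx$, where $G$ is a connected algebraic group over $E\cap\Fix(\sigma^{m})$ and $g\in G(E)$, one attaches a connected Galois group (Definition \ref{def:galois}). We call $E$ \emph{toric} if all these groups are tori, the trivial group being allowed.

\begin{theoremintro}[See Theorem \ref{thm:main}]\label{thmA}
For $E=\acl_{\sigma}(E)$ in a model of $\ACFA^{+}$ the following are equivalent.
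\begin{enumerate}[\rm(i)]
\item 4-amalgamation holds over $E$.
\item $n$-amalgamation holds over $E$ for every $n$.
\item $E$ is toric.
\item $E$ satisfies both of the following conditions.
\begin{itemize}
\item[\rm(L)] For every $d\geq1$ and $g\in\GL_{d}(E)$ there are $\ell\geq 1$ and $z\in\GL_{d}(E)$ such that the matrix $\sigma^{\ell}(z)^{-1}\,\sigma^{\ell-1}(g)\cdots\sigma(g)g\,z$ is diagonal.
\item[\rm(A)] For every $m\geq 1$ and every abelian variety $G$ over $E\cap\Fix(\sigma^{m})$, the group $G(E)/(\sigma^{m}-1)G(E)$ is torsion.
\end{itemize}
\end{enumerate}
\end{theoremintro}

Thus amalgamation over a given base first fails at $n=3$, or at $n=4$, or never. Both main results of \cite{Lud2} follow: models of $\ACFA$ visibly satisfy (L) and (A), and the counterexample of \cite{Lud2} is covered by Remark \ref{rem:twisted}. The theorem goes further in both directions. Amalgamation can hold in all dimensions over a field in which $\sigma(t)=2t$ has no non-zero solution, and 4-amalgamation can fail over a field in which every linear difference system has a fundamental matrix (Proposition \ref{prop:examples}).

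The proof of (iii)$\Rightarrow$(ii) starts from the observation that a corner of an independent system contributes to the fixed field only through solutions of equations $\sigma^{m}(x)=gx$. Over a toric base these reduce to equations $\sigma^{m}(t)=et$, and taking the constant term of a Laurent expansion in $t$ commutes with $\sigma^{m}$. This removes the corners one at a time, whatever their number. For (i)$\Rightarrow$(iii) we show that a copy of $\Ga$ inside a Galois group produces an unsolvable 4-amalgamation problem. Abelian varieties enter through their non-split extensions by $\Ga$.

Theorem \ref{thmA}, like the results of \cite{Lud2}, concerns algebraically closed sets of field elements. Our second theorem shows that all the obstructions are accounted for by the $\sigma$-AS-imaginaries of \cite{Lud1}. Write $A^{+}$ for $A$ together with the $\sigma$-AS-imaginaries over $A$.

\begin{theoremintro}[See Theorem \ref{thm:imaginaries}]\label{thmB}
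For every $E=\acl_{\sigma}(E)$ and every $n$, every $n$-amalgamation problem over $E^{+}$ whose types enumerate sets of the form $A^{+}$ has a solution.
\end{theoremintro}

Several ingredients come from earlier work. The translation of amalgamation into additive equations is from \cite{Lud2}, as is the argument for Lemma \ref{lem:descent}, and our use of the trace goes back to \cite[Lemma 4.12]{Lud1}. Primitive points and strongly normal extensions are due to Kolchin \cite{Kolchin}; see \cite{BB,Wibmer} for fields with automorphisms. That internality to the fixed field is governed by algebraic groups is the subject of \cite{CHdescent,BMS,KM}. We need a form of this principle over a base whose fixed field is neither algebraically closed nor pseudofinite, and we prove it directly (Proposition \ref{prop:internal}).

\subsection*{Structure of the article}
Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:galois} introduces the Galois groups and proves that being toric is equivalent to (L) and (A). In Section \ref{sec:suff} we prove amalgamation over toric sets. Section \ref{sec:nec} contains the converse and the examples. Theorem \ref{thmB} is proved in Section \ref{sec:imag}, and Section \ref{sec:questions} closes with some remarks.

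\section{Preliminaries}\label{sec:prelim}

\subsection{The theory $\ACFA^{+}$}
\begin{convention}
All fields have characteristic $0$, and the operator of a difference field is an automorphism. We work in a monster model $\M$ of a completion of $\ACFA^{+}$. The circle $\TT=\mathbb{R}/\mathbb{Z}$ is written additively, so the character is a homomorphism $\Psi:F\to\TT$ on the fixed field $F$ of $\M$. We put
\[F_{m}=\Fix(\sigma^{m}),\qquad P=\bigcup_{m\geq1}F_{m}=F^{\alg},\qquad \wp=\sigma-1,\qquad \Tor_{b}=\wp^{-1}(b).\]
A \emph{closed set} is a small algebraically closed difference subfield $A$ of $\M$, and $\Fix(A)=A\cap F$. Juxtaposition of fields denotes the compositum. The letter $E$ always stands for a closed set, and $k=E\cap P$, which is an algebraically closed field.
\end{convention}

Closed sets $A,N\supseteq E$ are independent over $E$ when they are algebraically independent, equivalently linearly disjoint, over $E$. In that case
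\begin{equation}\label{eq:intersect}
KN\cap AN'=KN'\qquad\text{for all fields } E\subseteq K\subseteq A,\ E\subseteq N'\subseteq N.
\end{equation}
A field $L\subseteq\M$ with $\sigma^{m}(L)=L$ is linearly disjoint from $F_{m'}$ over $L\cap F_{m'}$ whenever $m\mid m'$. Hence $L$ is linearly disjoint from $P$ over $L\cap P$. In particular,
\begin{equation}\label{eq:periodic}
LD\cap P=D\qquad\text{for all fields } L\cap P\subseteq D\subseteq P.
\end{equation}

\begin{fact}[{\cite[Section 1]{CH}}]\label{fact:acfa}
For every $m\geq1$, $(\M,\sigma^{m})$ is a model of $\ACFA$ and $F_{m}$ is pseudofinite. In particular the $F_{m}$-points of an absolutely irreducible variety over $F_{m}$ are Zariski dense, and $F_{m}/F$ is cyclic of degree $m$. Every small difference field extension of $(E,\sigma^{m})$ embeds over $E$ in $(\M,\sigma^{m})$, and the image can be chosen linearly disjoint over $E$ from any given small extension of $E$.
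\end{fact}

\begin{fact}[{\cite[Theorem 3.19]{Lud1}}]\label{fact:companion}
$\ACFA^{+}$ is the model companion of the theory of difference fields with an additive character on the fixed field.
\end{fact}

Two such structures extending a common algebraically closed one can be amalgamated: take the fraction field of the tensor product, and extend the character from the sum of the two fixed fields, using that $\TT$ is divisible. Fact \ref{fact:companion} therefore has the following usual consequence.

\begin{fact}\label{fact:qe}
An isomorphism between closed sets that respects $\sigma$ and $\Psi$ is elementary. Every small difference field with a character on its fixed field that extends $(E,\sigma,\Psi)$ embeds over $E$ in $\M$.
\end{fact}

\subsection{Independent type-amalgamation}
We use the definitions of \cite[Section 2.2]{Lud2}. Let $\bn=\{1,\dots,n\}$. An \emph{independent $n$-system} over $E$ is a family $(A_{w})_{w\subseteq\bn}$, where $A_{1},\dots,A_{n}$ are closed sets containing $E$ and independent over $E$, and $A_{w}=\acl_{\sigma}(E,A_{i}:i\in w)$. We abbreviate $A^{i}=A_{\bn\setminus\{i\}}$ and $A^{ij}=A_{\bn\setminus\{i,j\}}$.

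An \emph{$n$-amalgamation problem} over $E$ is a family of complete types $(p_{w}(\bar{x}_{w}))_{w\subsetneq\bn}$ over $E$ with $\bar{x}_{v}\cap\bar{x}_{w}=\bar{x}_{v\cap w}$ and $p_{v}\subseteq p_{w}$ for $v\subseteq w$, such that in a realisation of $p_{w}$ the subtuples indexed by the $v\subseteq w$ enumerate an independent system. A \emph{solution} is a type $p_{\bn}$ completing the family subject to the same conditions. We say that \emph{$n$-amalgamation holds over $E$} if all $m$-amalgamation problems over $E$ with $m\leq n$ have solutions.

\begin{fact}\label{fact:amalg}
In $\ACFA$, $n$-amalgamation holds over $E$ for all $n$ \cite[(1.9)]{CH}. In $\ACFA^{+}$, 3-amalgamation holds over $E$ if and only if $\wp(E)=E$ \cite[Theorem 4.18]{Lud1}.
\end{fact}

\begin{definition}
Let $V^{i}$ and $V^{ij}=V^{ji}\subseteq V^{i}\cap V^{j}$, for distinct $i,j\in\bn$, be subgroups of an abelian group $V$. A relation $\sum_{i}b_{i}=0$ with $b_{i}\in V^{i}$ is \emph{decomposable} if there are $c_{ij}=-c_{ji}\in V^{ij}$ with $b_{i}=\sum_{j\neq i}c_{ij}$ for all $i$. The family is \emph{exact} if every such relation is decomposable.
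\end{definition}

\begin{fact}[{\cite[Lemma 2.33]{Lud2}}; the case $n\leq2$ is clear]\label{fact:exact}
In every independent system, the family of additive groups $(A^{i},A^{ij})$ is exact.
\end{fact}

\begin{lemma}\label{lem:glue}
If $(V^{i},V^{ij})$ is exact, then any characters $\chi_{i}:V^{i}\to\TT$ with $\chi_{i}=\chi_{j}$ on $V^{ij}$ have a common extension to $V$.
\end{lemma}
\begin{proof}
If $\sum b_{i}=0$, then $\sum_{i}\chi_{i}(b_{i})=\sum_{i<j}(\chi_{i}(c_{ij})-\chi_{j}(c_{ij}))=0$. So the $\chi_{i}$ define a character of $\sum V^{i}$, which extends to $V$ because $\TT$ is divisible.
\end{proof}

\begin{lemma}[{See \cite[Lemma 3.4]{Lud2}}]\label{lem:criterion}
If $(\Fix(A^{i}),\Fix(A^{ij}))$ is exact in every independent system over $E$, then $n$-amalgamation holds over $E$ for all $n$.
\end{lemma}
\begin{proof}
Given a problem, let $(A_{w})$ realise a solution of its reduct to $\ACFA$. The given types prescribe compatible characters on the groups $\Fix(A^{i})$. Extend them to $\Fix(A_{\bn})$ by Lemma \ref{lem:glue} and apply Fact \ref{fact:qe}.
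\end{proof}

\subsection{Algebraic groups}
We use the basic theory of algebraic groups \cite{Milne} freely. By Chevalley's theorem, a connected algebraic group $G$ has a largest connected linear subgroup $G_{\aff}$. It is normal and defined over the same field as $G$, and $G/G_{\aff}$ is an abelian variety. The group $G$ is \emph{semiabelian} if $G_{\aff}$ is a torus, and this property passes to quotients. We also need two classical results.

\begin{fact}[{\cite[Chapter VII]{Serre}}]\label{fact:ext}
For an abelian variety $G$ over an algebraically closed field, $\mathrm{Ext}(G,\Ga)\cong H^{1}(G,\Oo_{G})$. So if $G\neq0$, there is a non-split extension $0\to\Ga\to\tilde{G}\to G\to0$.
\end{fact}

\begin{fact}[Weil \cite{Weil}]\label{fact:weil}
Let $V$ be an irreducible variety over $k$ and $\mu:V\times V\dashrightarrow V$ a rational map over $k$. Suppose that for independent generic points $u,v,w$ we have $k(u,v)=k(u,\mu(u,v))=k(v,\mu(u,v))$ and $\mu(\mu(u,v),w)=\mu(u,\mu(v,w))$. Then there is a birational map over $k$ from $V$ to a connected algebraic group that carries $\mu$ to the group law.
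\end{fact}

\section{Galois groups and toric sets}\label{sec:galois}

Put $\Omega=\Omega_{E}=(EP)^{\alg}$. We write $\loc(x/\Omega)$ for the Zariski locus of $x$ over $\Omega$.

\begin{definition}\label{def:galois}
Let $G$ be a connected algebraic group over $F_{m}$ and let $x\in G(\M)$ satisfy $\sigma^{m}(x)x^{-1}\in G(\Omega)$. The \emph{Galois group} of $x$ is
\[\Gal(x/E)=x^{-1}\loc(x/\Omega)\subseteq G.\]
We call $x$ \emph{primitive} over $E$ if, for some $m$, the group $G$ is defined over $F_{m}\cap E$ and $\sigma^{m}(x)x^{-1}\in G(E)$. The set $E$ is \emph{toric} if $\Gal(x/E)$ is a torus for every primitive $x$.
\end{definition}

These conditions are preserved when $m$ is replaced by a multiple. Every equation $\sigma^{m}(x)=gx$ has a solution in $G(\M)$, and its solutions form a coset $xG(F_{m})$.

\begin{lemma}\label{lem:galois}
Let $G$, $m$ and $x$ be as in Definition \ref{def:galois}.
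\begin{enumerate}[\rm(1)]
\item $\Gal(x/E)$ is a connected algebraic subgroup of $G$, defined over $F_{m}$, of dimension $\trdeg(x/\Omega)$.
\item $\Gal(zxh/E)=h^{-1}\Gal(x/E)h$ for $z\in G(\Omega)$ and $h\in G(P)$.
\item $\Gal(\pi(x)/E)=\pi(\Gal(x/E))$ for every homomorphism $\pi:G\to G'$ over $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=\loc(x/\Omega)$, $H=x^{-1}Z$ and $g=\sigma^{m}(x)x^{-1}$. Since $\sigma^{m}(Z)=\loc(gx/\Omega)=gZ$, we have $\sigma^{m}(H)=H$. So $H$ is an absolutely irreducible variety over $F_{m}$, and $H(F_{m})$ is dense in $H$. If $h\in H(F_{m})$, then $x$ lies in $Zh^{-1}$, which is defined over $\Omega$. Hence $Z=Zh^{-1}$ and $Hh=H$. By density $HH\subseteq H$, and a closed submonoid of an algebraic group is a subgroup. This proves (1). Parts (2) and (3) hold because $\loc(zxh/\Omega)=zZh$ and $\loc(\pi(x)/\Omega)=\pi(x)\pi(H)$.
\end{proof}

Solutions of a difference equation may generate new elements of $P$. The next lemma removes them, at the cost of passing to a power of $\sigma$. An element is \emph{periodic} for an automorphism if it is fixed by some positive power of it.

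\begin{lemma}\label{lem:specialise}
Let $R$ be a finitely generated $E$-algebra that is a domain, with fraction field $L$, and let $\tau$ be an automorphism of $L$ with $\tau(E)=E$. There are $\ell\geq1$ and a local ring $R\subseteq\Oo\subseteq L$ with $\tau^{\ell}(\Oo)=\Oo$, whose residue field is the fraction field of the image of $R$ and has no periodic elements outside $E$.
\end{lemma}
\begin{proof}
We argue by induction on $\trdeg(L/E)$. If $L$ has no periodic element outside $E$, take $\Oo=L$. Otherwise, after replacing $\tau$ by a power and inverting one element of $R$, there is $h\in R\setminus E$ with $\tau(h)=h$. It is transcendental over $E$.

For $\lambda\in\QQ$, let $\mathcal{V}_{\lambda}(R)$ be the finite set of local rings $R_{\mathfrak{p}}$, where $\mathfrak{p}$ is a minimal prime over $h-\lambda$. These primes have height one. The sets $\mathcal{V}_{\lambda}(R)$ are pairwise disjoint, and all but finitely many are non-empty. The algebras $R$ and $\tau(R)$ have the same fraction field, so $R[1/\delta]=\tau(R)[1/\delta']$ for some non-zero $\delta\in R$ and $\delta'\in\tau(R)$. Only finitely many height one primes contain $\delta$, respectively $\delta'$. Therefore, for all but finitely many $\lambda$,
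\[\mathcal{V}_{\lambda}(R)=\mathcal{V}_{\lambda}(\tau(R))=\tau(\mathcal{V}_{\lambda}(R))\neq\emptyset.\]
So a power of $\tau$ stabilises some $R_{\mathfrak{p}}$ with $\mathfrak{p}$ of height one, and acts on its residue field. Apply the induction hypothesis to $R/\mathfrak{p}$, and let $\Oo$ be the preimage in $R_{\mathfrak{p}}$ of the local ring obtained.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $x\in G(\M)$ be primitive over $E$. There are $z\in G(E)$ and $h\in G(P)$ such that $H=h^{-1}\Gal(x/E)h$ is defined over $k$ and $y=z^{-1}xh$ is a primitive point of $H$ with $\Gal(y/E)=H$.
\end{lemma}
\begin{proof}
Let $\sigma^{m}(x)=gx$. Extend $\sigma^{m}$ from $E$ to the function field of $G$ over $E$ by sending the generic point $\xi$ to $g\xi$. Apply Lemma \ref{lem:specialise} to the coordinate ring of an affine open subset of $G$, and embed the residue field in $\M$. The image $x_{0}$ of $\xi$ satisfies the same equation as $x$ for some power of $\sigma^{m}$, so $x_{0}=xh$ with $h\in G(P)$. Moreover $E(x_{0})\cap P=k$.

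It follows that $E(x_{0})$ is linearly disjoint from $EP$ over $E$. So $\loc(x_{0}/\Omega)=x_{0}H$ is defined over $E$. Choose an $E$-point $z$ on it. Then $H=z^{-1}x_{0}H$ is defined over both $E$ and $P$, hence over $k$, and $y=z^{-1}x_{0}$ is as required.
\end{proof}

\begin{proposition}\label{prop:explicit}
$E$ is toric if and only if it satisfies conditions {\rm(L)} and {\rm(A)} of Theorem \ref{thmA}.
\end{proposition}
\begin{proof}
We show first that (A) holds if and only if all primitive points of abelian varieties have trivial Galois group. Let $G$ be an abelian variety over $F_{m}\cap E$ and $(\sigma^{m}-1)x=g\in G(E)$. If $\ell g=(\sigma^{m}-1)z$ with $\ell\geq1$ and $z\in G(E)$, then $\ell x-z\in G(F_{m})$, so $x\in G(\Omega)$ and $\Gal(x/E)=0$. Conversely, if $\Gal(x/E)=0$, Lemma \ref{lem:reduce} gives $x=z+h$ with $z\in G(E)$ and $h\in G(P)$. Then $p=(\sigma^{m}-1)h$ lies in $G(E)$, and $\sum_{j<\ell}\sigma^{jm}(p)=0$ as soon as $\sigma^{\ell m}(h)=h$. Modulo $(\sigma^{m}-1)G(E)$ each $\sigma^{jm}(p)$ is congruent to $g$, so $\ell g\equiv0$.

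Next we show that (L) holds if and only if all primitive points of linear groups have a torus as Galois group. Write $g_{\ell}=\sigma^{\ell-1}(g)\cdots\sigma(g)g$. Suppose that $\sigma(x)=gx$ in $\GL_{d}$ and that $\Gal(x/E)$ is a torus. Tori in $\GL_{d}$ over $k$ are diagonalisable, so by Lemma \ref{lem:reduce} there are $z\in\GL_{d}(E)$ and $h\in\GL_{d}(P)$ with $y=z^{-1}xh$ diagonal. If $\sigma^{\ell}(h)=h$, then $\sigma^{\ell}(z)^{-1}g_{\ell}z=\sigma^{\ell}(y)y^{-1}$ is diagonal.

Conversely, assume (L), and let $\sigma^{m}(x)=gx$ with $x\in\GL_{d}(\M)$ and $g\in\GL_{d}(E)$. Let $\hat{g}\in\GL_{dm}(E)$ be the matrix of the system
\[\sigma(Y_{0})=Y_{1},\quad\dots,\quad\sigma(Y_{m-2})=Y_{m-1},\quad\sigma(Y_{m-1})=gY_{0}.\]
Then $\hat{g}_{m}=\diag(g,\sigma(g),\dots,\sigma^{m-1}(g))$, so $X=\diag(x,\sigma(x),\dots,\sigma^{m-1}(x))$ satisfies $\sigma^{\ell}(X)=\hat{g}_{\ell}X$ whenever $m\mid\ell$. Choose $\ell$ and $z$ for $\hat{g}$ as in (L). We may replace $\ell$ by a multiple and assume $m\mid\ell$. Let $t$ be an invertible diagonal solution of $\sigma^{\ell}(t)=\sigma^{\ell}(z)^{-1}\hat{g}_{\ell}z\,t$. Then $X=zth$ with $h\in\GL_{dm}(F_{\ell})$. By Lemma \ref{lem:galois}, $\Gal(X/E)$ is a torus, and so is its quotient $\Gal(x/E)$.

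Thus toric sets satisfy (L) and (A). Finally, assume (L) and (A) and let $x\in G$ be primitive. By Lemma \ref{lem:reduce} we may assume $\Gal(x/E)=G$. The image of $x$ in $G/G_{\aff}$ has Galois group $G/G_{\aff}$, which is trivial by (A). So $G$ is linear, and it is a torus by (L).
\end{proof}

\section{Higher amalgamation over toric sets}\label{sec:suff}

We begin with two statements that hold over an arbitrary closed set $E$. The first is a version of the classical description of strongly normal extensions.

\begin{lemma}\label{lem:normal}
Let $L\subseteq\M$ be a finitely generated field extension of $E$ with $\sigma^{m}(L)=L$ and $L\cap P=k$. Suppose that for two copies $L_{1},L_{2}$ of $(L,\sigma^{m})$ that are linearly disjoint over $E$ we have $L_{1}L_{2}=L_{1}D=L_{2}D$, where $D=L_{1}L_{2}\cap P$. Then $L=E(x)$ for a primitive $x$.
\end{lemma}
\begin{proof}
Let $L_{i}=E(s_{i})$, for $1\leq i\leq4$, be independent copies of $L$ with $L_{2}=L$. Put $Z=\loc(s_{i}/E)$, $d=\dim Z$ and $D_{ij}=L_{i}L_{j}\cap P$. Choose a finite tuple $u_{12}$ from $D_{12}$ generating $L_{1}L_{2}$ over $L_{1}$. By \eqref{eq:periodic}, $D_{12}=k(u_{12})$. Write $u_{12}=q(s_{1},s_{2})$ with $q$ rational over $E$. All pairs of copies generate isomorphic difference fields, so $u_{ij}=q(s_{i},s_{j})$ generates $D_{ij}$ over $k$ for all $i<j$.

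We have $L_{1}L_{2}L_{3}=L_{2}D_{12}D_{23}=L_{1}D_{12}D_{13}=L_{3}D_{13}D_{23}$. Intersecting with $P$ gives
\[k(u_{12},u_{23})=k(u_{12},u_{13})=k(u_{13},u_{23}).\]
By linear disjointness of $L_{2}$ and $P$ over $k$, the tuples $u_{12}$, $(u_{12},u_{23})$ and $(u_{12},u_{23},u_{34})$ have transcendence degrees $d$, $2d$ and $3d$ over $k$. So $u_{12},u_{23},u_{34}$ are independent generic points of $V=\loc(u_{12}/k)$, and $u_{13}=\mu(u_{12},u_{23})$ for a rational map $\mu$ over $k$. The same identity holds for any three increasing indices, whence
\[\mu(\mu(u_{12},u_{23}),u_{34})=u_{14}=\mu(u_{12},\mu(u_{23},u_{34})).\]
By Fact \ref{fact:weil} we may assume that $q$ takes values in a connected algebraic group $G$ over $k$ and that $q(s_{1},s_{2})q(s_{2},s_{3})=q(s_{1},s_{3})$.

For $z$ in a dense open subset of $Z(E)$, this identity of rational maps specialises to $q(z,s_{1})q(s_{1},s_{2})=q(z,s_{2})$. Put $x_{i}=q(z,s_{i})\in G(L_{i})$, so that $u_{12}=x_{1}^{-1}x_{2}$. Replace $m$ by a multiple such that $G$ is defined over $F_{m}\cap E$ and $\sigma^{m}$ fixes $u_{12}$. Then
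\[\sigma^{m}(x_{2})x_{2}^{-1}=\sigma^{m}(x_{1})x_{1}^{-1}\in G(L_{1}\cap L_{2})=G(E),\]
so $x_{2}$ is primitive. Finally $L_{2}\subseteq L_{1}(u_{12})=L_{1}(x_{2})$, and linear disjointness gives $L_{2}=E(x_{2})$.
\end{proof}

\begin{proposition}\label{prop:internal}
Let $A,N$ be closed sets independent over $E$, and let $c$ be a finite tuple from $AN\cap F$. There are a finitely generated field extension $K\subseteq A$ of $E$ and a point $x$ primitive over $E$ such that $c\in KN$ and $K\subseteq E(x)P$.
\end{proposition}
\begin{proof}
\emph{Step 1: minimal fields of definition.} Choose a finite tuple $b$ from $N$ with $c\in A(b)$. Let $K$ be generated over $E$ by the field of definition of $\loc(b,c/A)$. By \eqref{eq:intersect}, $K$ is the least field between $E$ and $A$ with $c\in KN$. In particular it does not depend on $b$, and $\sigma(K)=K$. Likewise there is a least field $K'$ between $E$ and $N$ with $c\in AK'$. It is finitely generated over $E$ and $\sigma(K')=K'$. By \eqref{eq:intersect} again, $c\in KK'$. We may therefore write
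\[K=E(a),\qquad K'=E(b),\qquad c=f(a,b),\]
where $f$ is a rational map over $E$ on $X\times Y$, with $X=\loc(a/E)$ and $Y=\loc(b/E)$.

In algebraically closed fields, the canonical base of a stationary type is definable from a Morley sequence in that type. So for large $r$, and independent generic points $b_{1},\dots,b_{r}$ of $Y$ over $K$, the tuple $a$ is rational over $E$, the $b_{j}$ and the $f(a,b_{j})$. The symmetric statement holds for $b$. Hence there are dense open sets $O\subseteq X\times Y^{r}$ and $O'\subseteq X^{r}\times Y$ over $E$ such that the following values of $f$ are defined and
\begin{equation}\label{eq:recover}
\begin{aligned}
a'&\in E(\bar{b},f(a',b_{1}),\dots,f(a',b_{r}))&&\text{for all }(a',\bar{b})\in O,\\
b'&\in E(\bar{a},f(a_{1},b'),\dots,f(a_{r},b'))&&\text{for all }(\bar{a},b')\in O'.
\end{aligned}
\end{equation}

\emph{Step 2: specialisation.} Let $L$ be the fraction field of $K^{\otimes r}\otimes_{E}K'^{\otimes r}$, with $\sigma$ acting on each factor. It is the function field of $X^{r}\times Y^{r}$, with generic point $s=(\bar{a},\bar{b})$. Let $S$ be a non-empty affine open subset of $X^{r}\times Y^{r}$ on which $(a_{i},\bar{b})\in O$ and $(\bar{a},b_{j})\in O'$ for all $i,j$. Apply Lemma \ref{lem:specialise} to the coordinate ring of $S$. We obtain a local ring $\Oo$, stable under some $\sigma^{m}$, whose residue field $E(s^{0})$ is generated by a point $s^{0}\in S$ and has no periodic elements outside $E$.

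Let $L_{1}=E(s^{1})$ and $L_{2}=E(s^{2})$ be copies of this residue field in $(\M,\sigma^{m})$ such that $K,L_{1},L_{2}$ are independent over $E$. Write $s^{\nu}=(\bar{a}^{\nu},\bar{b}^{\nu})$ and $Z=\loc(s^{0}/E)$. The pair $(s^{1},s^{2})$ is generic in $Z\times Z$, so it satisfies all open conditions over $E$ satisfied by $(s^{0},s^{0})$. Similarly $(a,s^{1})$ specialises to $(a^{0}_{1},s^{0})$. Thus
\[(a^{1}_{i},\bar{b}^{2}),\ (a^{2}_{i},\bar{b}^{1}),\ (a,\bar{b}^{1})\in O\qquad\text{and}\qquad(\bar{a}^{1},b^{2}_{j}),\ (\bar{a}^{2},b^{1}_{j})\in O'.\]

We claim that $\sigma^{m}$ fixes $f(a^{1}_{i},b^{2}_{j})$, $f(a^{2}_{i},b^{1}_{j})$ and $f(a,b^{1}_{j})$. Consider the localisation of $\Oo\otimes_{E}\Oo$ at the kernel of the map to $L_{1}L_{2}$. It is stable under $\sigma^{m}$, and its map to $L_{1}L_{2}$ commutes with $\sigma^{m}$. It contains $f(a_{i}\otimes1,1\otimes b_{j})$, because $f$ is regular at $(a^{1}_{i},b^{2}_{j})$. This tuple is fixed by $\sigma$, since the two tensor factors involved generate a copy of the difference field $KK'$. Its image $f(a^{1}_{i},b^{2}_{j})$ is therefore fixed by $\sigma^{m}$. The second case is symmetric, and the third follows in the same way from $K\otimes_{E}\Oo$.

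By the claim and \eqref{eq:recover}, $L_{1}L_{2}=L_{1}D=L_{2}D$ for $D=L_{1}L_{2}\cap P$, and $K\subseteq L_{1}P$. Lemma \ref{lem:normal} gives $L_{1}=E(x)$ with $x$ primitive.
\end{proof}

The next lemma is the point at which tori differ from other groups.

\begin{lemma}\label{lem:constantterm}
Let $N\supseteq E$ be closed, and let $t=(t_{1},\dots,t_{d})$ be algebraically independent over $N$ with $\sigma^{m}(t_{i})=e_{i}t_{i}$ and $e_{i}\in E$. There is an $N$-linear map $r:N(t)^{\alg}\to N$ with $r(1)=1$ that commutes with $\sigma^{m}$ and sends $N'(t)^{\alg}$ into $N'$ for every closed $N'$ between $E$ and $N$.
\end{lemma}
\begin{proof}
Let $r$ be the normalised trace $N(t)^{\alg}\to N(t)$, followed by the constant term of the expansion in $N((t_{1}))\cdots((t_{d}))$. The normalised trace of an element is the mean of its conjugates, so it commutes with $\sigma^{m}$. It sends $N'(t)^{\alg}$ into $N'(t)$, because $N(t)/N'(t)$ is regular and so does not change minimal polynomials. On expansions $\sigma^{m}$ acts by $\sum c_{\alpha}t^{\alpha}\mapsto\sum\sigma^{m}(c_{\alpha})e^{\alpha}t^{\alpha}$, so the constant term commutes with $\sigma^{m}$ too. Finally, elements of $N'(t)$ have expansions with coefficients in $N'$.
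\end{proof}

\begin{lemma}\label{lem:retraction}
Let $E$ be toric, let $A,N$ be closed sets independent over $E$, and let $b_{1},\dots,b_{s}\in(AN)^{\alg}\cap F$. There is an additive map $\rho$ from the group generated by $\Fix(N)$ and the $b_{i}$ to $\Fix(N)$ with the following properties. It is the identity on $\Fix(N)$, and $\rho(b_{i})\in N'$ whenever $N'$ is a closed set between $E$ and $N$ with $b_{i}\in(AN')^{\alg}$.
\end{lemma}
\begin{proof}
Let $c$ list the coefficients of the minimal polynomials of the $b_{i}$ over $AN$. They lie in $F$. Take $K$ and $x$ from Proposition \ref{prop:internal}. If $b_{i}\in(AN')^{\alg}$, then its minimal polynomial has coefficients in $AN'$, as $AN/AN'$ is regular. By \eqref{eq:intersect} they lie in $KN'$, so $b_{i}\in(KN')^{\alg}$.

By Lemma \ref{lem:reduce}, $E(x)P=E(y)P$ for a primitive point $y$ of a torus over $k$. This torus is isomorphic over $k$ to a power of $\Gm$. So $K$ is contained in a field generated over $E$ by finitely many non-zero elements $t_{i}$, each of them a coordinate of $y$ or an element of $P$. For a suitable $m$ they all satisfy $\sigma^{m}(t_{i})/t_{i}\in E$. Choosing a transcendence basis $t$ among them, we get $K\subseteq E(t)^{\alg}$. Replace $t$ by a realisation of $\tp(t/A)$ that is independent from $N$ over $A$. As $A$ and $N$ are independent over $E$, the tuple $t$ is now algebraically independent over $N$. Moreover $b_{i}\in N'(t)^{\alg}$ whenever $b_{i}\in(AN')^{\alg}$.

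The map $r$ of Lemma \ref{lem:constantterm} sends $N(t)^{\alg}\cap F$ into $N\cap F_{m}$. So $\rho=\frac{1}{m}\sum_{j<m}\sigma^{j}\circ r$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:suff}
If $E$ is toric, then $n$-amalgamation holds over $E$ for all $n$.
\end{theorem}
\begin{proof}
We verify the hypothesis of Lemma \ref{lem:criterion}. Let $\sum_{i}b_{i}=0$ with $b_{i}\in\Fix(A^{i})$ in an independent $n$-system. We show that this relation is decomposable, by induction on the largest $j$ with $b_{j}\neq0$. Apply Lemma \ref{lem:retraction} to $A=A_{j}$ and $N=A^{j}$. For $i<j$ we have $b_{i}\in(A_{j}A^{ij})^{\alg}$, so $\rho(b_{i})\in\Fix(A^{ij})$. Also $\rho(b_{j})=b_{j}$, so
\[\sum_{i<j}\rho(b_{i})+b_{j}=0.\]
This relation is decomposable, with $c_{ij}=-c_{ji}=\rho(b_{i})$ for $i<j$ and all other terms zero. Subtracting it from the given relation leaves $\sum_{i<j}(b_{i}-\rho(b_{i}))=0$, to which the induction hypothesis applies.
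\end{proof}

\section{The obstructions to 4-amalgamation}\label{sec:nec}

We pass through the following property of $E$.
\begin{itemize}
\item[(D)] If $A,B$ are closed sets independent over $E$, if $b\in A$, and if $\Tor_{b}$ meets $(AB)^{\alg}$, then $\Tor_{b}$ meets $A$.
\end{itemize}
The next lemma is the first case in the proof of \cite[Lemma 5.1]{Lud2}. We include the argument for completeness.

\begin{lemma}\label{lem:descent}
If 4-amalgamation holds over $E$, then $E$ satisfies {\rm(D)}.
\end{lemma}
\begin{proof}
Suppose that $\alpha\in\Tor_{b}\cap(AB)^{\alg}$ while $\Tor_{b}\cap A=\emptyset$. Put $A_{1}=A$, and let $(A_{i},\alpha_{i})$ for $i=2,3,4$ be realisations of $\tp(B,\alpha/A)$ that are independent over $A$. They generate an independent 4-system over $E$, with $\alpha_{i}\in\Tor_{b}\cap A_{1i}$. We claim that
\[\alpha_{2}-\alpha_{3}\notin W:=\Fix(A_{12})+\Fix(A_{13})+\Fix(A_{23}).\]
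Otherwise write $\alpha_{2}-\alpha_{3}=f_{12}+f_{13}+f_{23}$ accordingly. By Fact \ref{fact:exact}, $f_{23}=r_{2}-r_{3}$ with $r_{i}\in A_{i}$. Then $\wp(r_{2})=\wp(r_{3})\in E$. As $\wp(E)=E$ by Fact \ref{fact:amalg}, we may subtract an element of $E$ from both and assume $r_{2},r_{3}\in F$. Now $\alpha_{2}-f_{12}-r_{2}=\alpha_{3}+f_{13}-r_{3}$ belongs to $\Tor_{b}$ and to $A_{12}\cap A_{13}=A$, a contradiction.

Choose a character $\chi$ of $\Fix(A_{123})$ that vanishes on $W$ but not at $\alpha_{2}-\alpha_{3}$. Let $p_{123}$ be the type that Fact \ref{fact:qe} attaches to $(A_{123},\sigma,\Psi+\chi)$, and let $p_{w}=\tp(A_{w}/E)$ for all other $w\subsetneq\mathbf{4}$. This is a 4-amalgamation problem. The values it prescribes for the character at $\alpha_{2}-\alpha_{3}$, $\alpha_{3}-\alpha_{4}$ and $\alpha_{4}-\alpha_{2}$ add up to $\chi(\alpha_{2}-\alpha_{3})\neq0$. So it has no solution.
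\end{proof}

Condition (D) refers to fields stable under $\sigma$, whereas primitive points involve $\sigma^{m}$. To pass from one to the other, let $x\in G(\M)$ be primitive with $\sigma^{m}(x)=gx$, and let $G^{\sharp}$ be the Weil restriction of $G$ from $F_{m}$ to $F$. Over $F_{m}$ we identify $G^{\sharp}$ with $G\times G^{\sigma}\times\dots\times G^{\sigma^{m-1}}$. The action of $\sigma$ on $G^{\sharp}(\M)$ then becomes
\[(y_{0},\dots,y_{m-1})\mapsto(\sigma(y_{m-1}),\sigma(y_{0}),\dots,\sigma(y_{m-2})).\]
Hence $x^{\sharp}=(x,\sigma(x),\dots,\sigma^{m-1}(x))$ satisfies $\sigma(x^{\sharp})=g^{\sharp}x^{\sharp}$, where $g^{\sharp}=(g,1,\dots,1)\in G^{\sharp}(\Omega)$. By Lemma \ref{lem:galois}, $\Gal(x^{\sharp}/E)$ is defined over $F$ and projects onto $\Gal(x/E)$.

\begin{proposition}\label{prop:semiabelian}
If $E$ satisfies {\rm(D)}, then $\Gal(x/E)$ is semiabelian for every primitive $x$.
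\end{proposition}
\begin{proof}
Put $y=x^{\sharp}$ and $H=\Gal(y/E)$. It suffices to show that $H$ is semiabelian, so suppose it is not. The unipotent elements of $H_{\aff}$ then form an absolutely irreducible variety over $F$ of positive dimension. By Fact \ref{fact:acfa} it has an $F$-point other than $1$. This point lies on a one-parameter subgroup, which gives an isomorphism $u:\Ga\to U\leq H$ over $F$. Let $\pi:G^{\sharp}\to G^{\sharp}/U$ be the quotient map.

Choose a small field $F_{0}\subseteq F$ over which $G^{\sharp}$, $U$ and $u$ are defined, and such that the identification of $G^{\sharp}$ with the product is defined over $F_{0}^{\alg}$. Let
\[A=(EF_{0}(\pi(y)))^{\alg}.\]
This is a closed set, since $\sigma(\pi(y))=g^{\sharp}\pi(y)$. Pick $y_{0}\in G^{\sharp}(A)$ with $\pi(y_{0})=\pi(y)$, and write $y=y_{0}u(s)$. For $s'\in\M$, the point $y_{0}u(s')$ solves $\sigma(Y)=g^{\sharp}Y$ if and only if $u(\wp(s'))=\sigma(y_{0})^{-1}g^{\sharp}y_{0}$. Taking $s'=s$ shows that $b=\wp(s)$ lies in $A$. So the solutions of $\sigma(Y)=g^{\sharp}Y$ in the coset $yU$ are exactly the points $y_{0}u(s')$ with $s'\in\Tor_{b}$.

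The set $\Tor_{b}$ does not meet $A$. Otherwise $s\in A+F$, and $y$ would be algebraic over $\Omega(\pi(y))$. But $y$ is generic in $yH$ over $\Omega$, so $\trdeg(y/\Omega)=\dim H$ and $\trdeg(\pi(y)/\Omega)=\dim H-1$.

Now let $x'$ realise $\tp(x/E)$ independently from $A$ over $E$. Put $B=\acl_{\sigma}(Ex')$, $C=(AB)^{\alg}$ and $y'=(x')^{\sharp}\in G^{\sharp}(C)$. As $y$ and $y'$ solve the same equation, the point $y'^{-1}\pi(y)$ of $G^{\sharp}/U$ is fixed by $\sigma$. It is therefore rational over $\Fix(C)$. The fibre of $\pi$ above it is a $\Ga$-torsor over $\Fix(C)$, so it has a point $h\in G^{\sharp}(\Fix(C))$. Then $y'h$ is a $C$-rational solution of $\sigma(Y)=g^{\sharp}Y$ in $yU$. Hence $\Tor_{b}$ meets $C$, contradicting (D).
\end{proof}

\begin{proposition}\label{prop:toric}
If $E$ satisfies {\rm(D)}, then $E$ is toric.
\end{proposition}
\begin{proof}
Suppose that some Galois group is not a torus. By Proposition \ref{prop:semiabelian} it has a non-zero abelian variety as a quotient. By Lemmas \ref{lem:reduce} and \ref{lem:galois}, there is then a primitive point $x$ of a non-zero abelian variety $G$ over $k$ with $\Gal(x/E)=G$. Let $\pi:\tilde{G}\to G$ be a non-split extension by $\Ga$ over $k$ (Fact \ref{fact:ext}). Choose $m$ such that $\pi$ is defined over $F_{m}\cap E$ and $g=(\sigma^{m}-1)x\in G(E)$. Lift $g$ to $\tilde{g}\in\tilde{G}(E)$, and let $\tilde{x}$ solve $(\sigma^{m}-1)\tilde{x}=\tilde{g}$.

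Since $\pi(\tilde{x})-x\in G(F_{m})$, the group $\tilde{H}=\Gal(\tilde{x}/E)$ maps onto $G$. In characteristic $0$ the subgroup $\tilde{H}\cap\Ga$ is trivial or equal to $\Ga$. In the first case $\tilde{H}$ splits the extension. In the second, $\tilde{H}$ is not semiabelian. Both are impossible.
\end{proof}

\begin{theorem}\label{thm:main}
For a closed set $E$ the following are equivalent: 4-amalgamation holds over $E$; $n$-amalgamation holds over $E$ for all $n$; $E$ is toric; $E$ satisfies {\rm(L)} and {\rm(A)}; $E$ satisfies {\rm(D)}.
\end{theorem}
\begin{proof}
Lemma \ref{lem:descent}, Proposition \ref{prop:toric} and Theorem \ref{thm:suff} lead from 4-amalgamation to (D), then to being toric, then to $n$-amalgamation for all $n$. The remaining equivalence is Proposition \ref{prop:explicit}.
\end{proof}

\begin{remark}\label{rem:twisted}
If 4-amalgamation holds over $E$, then every equation $\sigma(x)=e_{1}x+e_{2}$ with $e_{1}\in E^{\times}$ and $e_{2}\in E$ has a solution in $E$. Indeed, take $t\notin E$ with $\sigma(t)=e_{1}t$, and a solution $x$ independent from $t$ over $E$. Then $\wp(x/t)=e_{2}/(e_{1}t)$. By (D) there is a solution $x'\in E(t)^{\alg}$, and the map of Lemma \ref{lem:constantterm} sends it to a solution in $E$. The $\sigma$-AS-closed field constructed in \cite[Section 5]{Lud2} omits an equation of this form.
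\end{remark}

The following examples show that neither (L) nor (A) can be dropped, and that non-trivial tori do occur.

\begin{proposition}\label{prop:examples}
There are closed sets $E$ of each of the following kinds.
\begin{enumerate}[\rm(1)]
\item Every system $\sigma(Y)=gY$ with $g\in\GL_{d}(E)$ has a solution in $\GL_{d}(E)$, but 4-amalgamation fails over $E$.
\item $E$ satisfies {\rm(A)} but not {\rm(L)}.
\item $n$-amalgamation holds over $E$ for all $n$, but $\sigma(t)=2t$ has no solution in $E^{\times}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case we fix a point that is not rational over $P=\Omega_{\QQ^{\alg}}$. We build $E$ as the union of a chain starting at $\QQ^{\alg}$, treating one equation at each step and keeping the point non-rational over $\Omega_{E}$. That property passes to unions of chains, and Galois groups can only shrink along the chain. So it suffices to describe one step, from $E$ to $E'$.

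(1) Let $G$ be an elliptic curve over $\QQ$ with a rational point $p$ of infinite order, and let $\sigma(x)=x+p$. Assume $x\notin G(\Omega_{E})$, so $\Gal(x/E)=G$. Given $g\in\GL_{d}(E)$, take an invertible solution $y$ of $\sigma(y)=gy$ and put $E'=E(y)^{\alg}$. The group $H=\Gal((x,y)/E)$ maps onto $G$, so it is not affine. Its projection to $\GL_{d}$ therefore has an infinite kernel. Thus $\trdeg(x,y/\Omega_{E})>\trdeg(y/\Omega_{E})$, that is, $x\notin G(\Omega_{E'})$. The final set is not toric.

(2) Let $\sigma(t)=t+1$ and assume $t\notin\Omega_{E}$. Given a primitive point $x$ of an abelian variety $G$, put $E'=\acl_{\sigma}(Ex)$. The group $\Gal((x^{\sharp},t)/E)$ maps onto $\Ga$, so it is not complete, and its projection to $G^{\sharp}$ has an infinite kernel. As before, $t\notin\Omega_{E'}$. The final set satisfies (A) and is not toric.

(3) Let $\sigma(t)=2t\neq0$ and assume $t\notin\Omega_{E}$. Given a primitive $x\in G$, put $v=(x^{\sharp},t)$ and $H=\Gal(v/E)\leq G^{\sharp}\times\Gm$. Let $T$ be a maximal torus of $H_{\aff}$ defined over $F$. The character $H\to\Gm$ is non-trivial, hence non-trivial on $H_{\aff}$, and hence on $T$. Let $\pi$ be the quotient map of $G^{\sharp}\times\Gm$ by $T$. Put $E'=(EF_{0}(\pi(v)))^{\alg}$, where $F_{0}\subseteq F$ is small and large enough to define the data, as in Proposition \ref{prop:semiabelian}. Counting dimensions gives $\loc(v/\Omega_{E'})=vT$. So $\Gal(x/E')$ is a torus and $\Gal(t/E')=\Gm$. The final set is toric. It contains no non-zero solution of the equation, since any such solution lies in $tF^{\times}$.
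\end{proof}

\section{Higher amalgamation with imaginaries}\label{sec:imag}

The \emph{$\sigma$-AS-imaginaries} of \cite[Definition 4.14]{Lud1} are the classes of the equivalence relations $\Psi(x-y)=0$ on the torsors $\Tor_{a}$. Taken together they form the group $\widehat{\M}=\M/\ker\Psi$. Both $\wp:\M\to\M$ and $\Psi:F\to\TT$ are surjective, so $\wp$ induces an exact sequence
\[0\longrightarrow\TT\longrightarrow\widehat{\M}\overset{\pi}{\longrightarrow}\M\longrightarrow0.\]
Automorphisms of $\M$ act on this sequence and fix $\TT$ pointwise. For a closed set $A$ put $\widehat{A}=\pi^{-1}(A)$ and $A^{+}=A\cup\widehat{A}$. An \emph{$n$-amalgamation problem over $E^{+}$}, and a solution to it, are defined as in Section \ref{sec:prelim}, except that $p_{w}$ is the type over $E^{+}$ of an enumeration of $A_{w}^{+}$. We first isolate the algebraic structure carried by $A^{+}$.

\begin{definition}
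An \emph{enriched field} is an algebraically closed difference field $A$ with an extension of abelian groups $0\to\TT\to\widehat{A}\overset{\pi}{\to}A\to0$ and a homomorphism $\iota:A\to\widehat{A}$ such that $\pi\circ\iota=\wp$. The restriction of $\iota$ to the fixed field is a character, which we call $\Psi$. Embeddings of enriched fields respect all this structure and are the identity on $\TT$.
\end{definition}

Each $A^{+}$ is an enriched field, with $\iota$ the quotient map. Any character $\chi$ of the whole additive group of $A$ defines an enrichment, namely $\widehat{A}=\TT\times A$ with $\iota=(\chi,\wp)$. Since $\TT$ is divisible, every enrichment is isomorphic to one of these. This suggests replacing the fixed fields in Lemma \ref{lem:criterion} by the fields themselves, for which exactness always holds.

\begin{lemma}\label{lem:enrichedglue}
Let $(A_{w})_{w\subseteq\bn}$ be an independent system. Suppose that the $A_{w}$ with $w\subsetneq\bn$ are given arbitrary enrichments, and that the inclusions between them are lifted to a commutative diagram of embeddings of enriched fields. Then $A_{\bn}$ has an enrichment extending the diagram.
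\end{lemma}
\begin{proof}
We construct compatible characters $\theta_{w}:\widehat{A}_{w}\to\TT$ that are the identity on $\TT$, by induction on $|w|$. For $|w|\leq1$ this only uses divisibility of $\TT$. For $|w|\geq2$ it suffices, by Lemma \ref{lem:glue}, to show that the family of subgroups $(\widehat{A}_{w\setminus\{i\}},\widehat{A}_{w\setminus\{i,j\}})$ of $\widehat{A}_{w}$ is exact. Let $\sum_{i\in w}\beta_{i}=0$ with $\beta_{i}\in\widehat{A}_{w\setminus\{i\}}$. Decompose $\sum\pi(\beta_{i})=0$ by Fact \ref{fact:exact}, and lift the decomposition to elements $\gamma_{ij}=-\gamma_{ji}\in\widehat{A}_{w\setminus\{i,j\}}$. The elements $\lambda_{i}=\beta_{i}-\sum_{j}\gamma_{ij}$ lie in $\TT$ and add up to $0$. Fix $i_{0}\in w$. For each $i\neq i_{0}$, add $\lambda_{i}$ to $\gamma_{ii_{0}}$ and subtract it from $\gamma_{i_{0}i}$. The result is a decomposition of the given relation.

The maps $(\theta_{w},\pi)$ identify $\widehat{A}_{w}$ with $\TT\times A_{w}$, compatibly with the diagram. Under this identification $\iota=(\chi_{w},\wp)$, for compatible characters $\chi_{w}$ of the groups $A_{w}$. By Fact \ref{fact:exact} and Lemma \ref{lem:glue} they extend to a character $\chi$ of $A_{\bn}$, which defines the required enrichment.
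\end{proof}

\begin{lemma}\label{lem:enrichedqe}
Let $A,A'$ be closed sets. Every small enriched field extending $A^{+}$ embeds over $A^{+}$ in $\M^{+}$. Every isomorphism of enriched fields $A^{+}\to A'^{+}$ is induced by an automorphism of $\M$.
\end{lemma}
\begin{proof}
Let $C$ be an enriched field with $\wp(C)=C$. Then $\widehat{C}=\TT+\iota(C)$, and $\lambda+\iota(c)=0$ holds exactly when $\sigma(c)=c$ and $\lambda=-\Psi(c)$. So every embedding of $(C,\sigma,\Psi)$ into an enriched field lifts uniquely to an embedding of enriched fields. Moreover, every enriched field extends to one on which $\wp$ is surjective: write its enrichment in terms of a character $\chi$, enlarge the difference field, and extend $\chi$.

Fix a closed set $M\supseteq A$ with $\wp(M)=M$. Let $B$ be a small enriched field extending $A^{+}$. By Lemma \ref{lem:enrichedglue} for $n=2$, we can amalgamate $B$ and $M^{+}$ over $A^{+}$ into a small enriched field $C$, and we may assume $\wp(C)=C$. Embed $(C,\sigma,\Psi)$ in $\M$ over $M$ by Fact \ref{fact:qe}. The lift of this embedding is the identity on $\widehat{M}$, by uniqueness. This proves the first statement.

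By the first statement, an isomorphism $A^{+}\to A'^{+}$ extends to an embedding $\varphi:M^{+}\to\M^{+}$. By Fact \ref{fact:qe}, the restriction of $\varphi$ to $M$ extends to an automorphism of $\M$. By uniqueness of lifts, this automorphism agrees with $\varphi$ on $\widehat{M}$.
\end{proof}

\begin{theorem}\label{thm:imaginaries}
For every closed set $E$ and every $n$, every $n$-amalgamation problem over $E^{+}$ has a solution.
\end{theorem}
\begin{proof}
The problem determines a commutative diagram of enriched fields indexed by the $w\subsetneq\bn$. By $n$-amalgamation in $\ACFA$, the underlying difference fields are part of an independent $n$-system over $E$. Extend the enrichments to $A_{\bn}$ by Lemma \ref{lem:enrichedglue}, and embed the result in $\M^{+}$ over $E^{+}$ by Lemma \ref{lem:enrichedqe}. By the second part of that lemma, the image of the enriched field indexed by $w$ realises $p_{w}$.
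\end{proof}

\section{Questions and remarks}\label{sec:questions}

\subsection{The conditions of $n$-$\sigma$-AS-closedness}
Together with the equivalence between $(n-2)$-$\sigma$-AS-closedness and $n$-amalgamation recalled in the introduction, Theorem \ref{thmA} shows that a 2-$\sigma$-AS-closed set is $n$-$\sigma$-AS-closed for every $n$. None of our proofs uses that equivalence.

\subsection{Groupoids}
It is asked in \cite[Section 6.2]{Lud2} whether failure of 4-amalgamation over a $\sigma$-AS-closed set is witnessed by a non-eliminable groupoid, as it would be in a stable theory \cite{HruGroupoids}. We do not settle this question as posed. However, Theorem \ref{thmB} shows that no generalised imaginaries are needed to restore amalgamation. An unsolvable problem over such a set is one that cannot be lifted to a compatible system of types of the sets $A_{w}^{+}$.

\subsection{Multiplicative characters}
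The map of Lemma \ref{lem:constantterm} is additive, so our argument does not apply to the expansions by a multiplicative character proposed in \cite[Section 6.3]{Lud2}. The natural multiplicative substitute is the leading coefficient of an expansion at infinity. It is invariant under translations of the variable but not under scalings. This suggests asking whether amalgamation in that setting is governed by unipotence of the Galois groups, together with a condition on roots of unity.

\end{document}
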